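\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Local Consistency of the Double Metropolis--Hastings Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The double Metropolis--Hastings (DMH) procedure is a standard tool for Bayesian inference in Markov random fields with an intractable normalizing constant. It replaces the exact auxiliary draw of the exchange algorithm by $k$ Gibbs sweeps started at the data. Existing guarantees require these sweeps to mix. We let the number $n$ of sites grow and show that mixing is not needed. Under local asymptotic normality and a decorrelation condition on the sufficient statistic alone, the invariant distribution approaches the posterior in total variation if and only if $k\to\infty$, however slowly. This holds for a scalar parameter, and in any dimension if some proposals are heavy-tailed draws around a pilot estimate. The conditions are verified for the two-dimensional Potts model at every non-critical temperature. Its posterior can thus be sampled to any fixed accuracy with $O(n)$ single-site updates, even where the Gibbs sampler mixes exponentially slowly. For a scalar parameter, one sweep already gives root-$n$ concentration on graphs of bounded degree at every temperature.

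\medskip\noindent
\textbf{Keywords} Monte Carlo $\cdot$ Intractable normalizing constant $\cdot$ Markov random field $\cdot$ Asymptotic normality
\end{abstract}

\section{Introduction}

This paper asks how long the inner chain of the double Metropolis--Hastings (DMH) procedure has to be. For a model $p_\theta(x)=\exp(\theta\cdot S(x))/Z(\theta)$ with intractable $Z$, the auxiliary variable method \cite{Moller} and the exchange algorithm \cite{Murray} sample the posterior exactly, but each step needs an exact draw from the model. The DMH procedure \cite{Liang} uses instead a short Markov chain started at the observed data; see also \cite{Caimo}. Its invariant distribution is not the posterior, and the length of the inner chain is chosen by experiment; see the review \cite{Park}. To our knowledge, the available guarantees all treat the inner chain as a perturbation of an exact draw, as in \cite{Everitt} and the general bounds of \cite{Alquier,Rudolf}. They therefore ask it to mix. At low temperature this can take exponential time, so these results say nothing about the few sweeps that are used in practice.

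We follow a different route, that of Kamatani \cite{Kamatani}. He rescales the data augmentation procedure by $\sqrt n$, approximates its kernel in total variation by a Gaussian one, and concludes that any diverging number of iterations is enough. He calls this local consistency. A toy example shows why the idea is relevant here.

Let $x$ consist of $n$ independent $\pm1$ spins with $S(x)=\sum_ix_i$ and true parameter $0$, and put $\Delta=S/\sqrt n$. Start the Gibbs sampler with parameter $u/\sqrt n$ at $x$, and let $X_k$ be its state after $k$ random-scan sweeps. A fraction $e^{-k}$ of the spins has not been touched, so $X_k$ can be told apart from a fresh draw until $k$ is about $\frac12\log n$. However, the procedure sees only $\Delta(X_k)$, whose conditional law is approximately
\[
N\big(e^{-k}\Delta(x)+(1-e^{-k})u,\ 1-e^{-2k}\big).
\]
This is close to the exact law $N(u,1)$ once $k$ is large, whatever $n$ is. The inner chain has to forget one statistic, not the whole configuration.

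Our results are as follows.
\begin{enumerate}
\item For a scalar parameter and any $k\ge1$, the invariant distribution concentrates at rate $n^{-1/2}$ around the true value (Theorem \ref{th:one}). No condition is placed on the temperature or on mixing.
\item Assume local asymptotic normality and decorrelation of $S$. Then the procedure is locally consistent for every $k_n\to\infty$ (Theorem \ref{th:suff}). It is not if $k_n\not\to\infty$, and the decorrelation condition cannot be dropped (Theorem \ref{th:nec}).
\item Both assumptions hold for the Potts model on the two-dimensional torus, for every number of colours and every non-critical temperature (Theorem \ref{th:potts}). On an $L\times L$ torus at low temperature, the mixing time of the inner chain is exponential in $L$; see \cite{Borgs} for many colours and \cite{Gheissari} for two. A number of sweeps independent of $L$ nevertheless gives any prescribed accuracy.
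\end{enumerate}

Large-sample limits have been used for random walk Metropolis \cite{Belloni}, pseudo-marginal \cite{Schmon} and Gibbs samplers \cite{Ascolani}. In those works, as in \cite{Kamatani}, the posterior is the invariant distribution or a marginal of it. Here the invariant distribution is unknown. We use stationarity for the \emph{inner} chain instead: the data are a draw from the model, so they are an almost stationary starting point at all nearby parameters. Starting at the data is also the principle of contrastive divergence \cite{Hinton}, analysed for independent observations under a spectral gap condition in \cite{Glaser}. That a good starting point can bypass a low-temperature bottleneck is the theme of \cite{Gheissari}. Root-$n$ estimation at all temperatures is known for the pseudo-likelihood estimator \cite{Chatterjee}. For the planar Potts model, cluster dynamics mix in $O(n\log n)$ steps \cite{Blanca}, but they are special to that model.

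We do not claim that short inner runs are always safe. The model is assumed to be correct, the degrees are bounded, and the critical point is excluded from Theorem \ref{th:potts}. For a pure random walk proposal in dimension two or more we control a bounded number of iterations, but not the invariant distribution.

Section \ref{s:back} defines the procedure and derives its Gaussian approximation. Section \ref{s:main} contains the theorems, and Section \ref{s:conc} some closing comments.

\section{Background}\label{s:back}

\subsection{Markov random fields and the DMH procedure}

Consider a graph with $n$ sites and degrees at most $D$. Each site carries a spin from a fixed finite set. The model is
\[
p_\theta(x)=Z(\theta)^{-1}\exp(\theta\cdot S(x)),\qquad S(x)=\sum_A s_A(x_A)\in\mathbf R^d,
\]
where $A$ runs over the cliques. The graph and the functions $s_A$ may depend on $n$, but the $s_A$ are uniformly bounded. The parameter set $\Theta$ is compact and convex, and the prior density $\pi$ is continuous and positive on it. We observe one configuration $x\sim p_{\theta_*}$, with $\theta_*$ interior to $\Theta$. Any configuration on a set of bounded size has conditional probability bounded below, given all other spins. We refer to this as \emph{finite energy}.

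Positive constants $C,c$ may change from line to line and do not depend on $n$ or $x$. For probability measures, $\|\cdot\|$ is the total variation distance; for functions it is the $L^2$ norm.

Let $E_i$ be conditional expectation under $p_\theta$ given all spins except the $i$-th. The inner chain $(X_t)$ is the random-scan Gibbs sampler with a Poisson number of updates: every site has a clock of rate one and is resampled when the clock rings. Its kernel after $k\in\{1,2,\dots\}$ sweeps, that is, after $kn$ updates on average, is
\[
P_\theta^k=\exp\Big(k\sum_i(E_i-1)\Big).
\]
This is a self-adjoint semigroup on $L^2(p_\theta)$ with Dirichlet form $\mathcal E(g)=\sum_i\|g-E_ig\|^2$.

We work with the local parameter $u=\sqrt n(\theta-\theta_*)\in U_n=\sqrt n(\Theta-\theta_*)$ and write $p_u$, $P_u^k$, $\E_u$ accordingly. Unless stated otherwise the data have law $p_0$. Put
\[
\Delta(x)=n^{-1/2}\big(S(x)-\E_0S\big),
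\]
and let $\lambda_n$ be the posterior distribution of $u$. Fix $a\in[0,1)$, a positive definite matrix $\Sigma$ and a multivariate $t$ density $h$. If $a>0$, we also need a pilot estimator $\tilde\theta$ with $\tilde u=\sqrt n(\tilde\theta-\theta_*)=O_P(1)$. One step of the DMH procedure from $u$ is the following.
\begin{enumerate}
\item With probability $1-a$, draw $v\sim N(u,\Sigma)$ and let $r$ be the ratio of the prior densities at $v$ and $u$. Otherwise draw $v\sim h(\cdot-\tilde u)$, and let $r$ be that ratio times $h(u-\tilde u)/h(v-\tilde u)$. Stay at $u$ if $v\notin U_n$.
\item Draw $X_k\sim P_v^k(x,\cdot)$ and put $G=\Delta(X_k)-\Delta(x)$.
\item Move to $v$ with probability $1\wedge r\exp(-(v-u)\cdot G)$.
\end{enumerate}
In the original coordinates these steps involve neither $\theta_*$ nor $Z$. The case $a=0$ is the usual random walk version. Write $K_n$ for the kernel with $k=k_n$, and $u_0,u_1,\dots$ for the chain. For each $n$ and $x$, the density of accepted moves is bounded below on $U_n\times U_n$. So $K_n$ is uniformly ergodic, with a unique invariant distribution $\nu_n$.

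Each result below uses only some of the following conditions.

\begin{assumption}[Local asymptotic normality]\label{a:lan}
There is a positive definite $I$ such that $\Lambda_n(u):=\log\E_0e^{u\cdot\Delta}\to u\cdot Iu/2$ for every $u\in\mathbf R^d$.
\end{assumption}

\begin{assumption}[Decorrelation]\label{a:dec}
The autocovariance $\rho_n(k)=\E_0[\Delta\cdot P_0^k\Delta]$ satisfies
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\rho_n(k)=0.
\]
\end{assumption}

\begin{assumption}[Non-degeneracy]\label{a:nd}
$d=1$, and there is $c_0>0$ such that at least $c_0n$ sites $i$ have the following property. For some configuration of the neighbours of $i$, a change of $x_i$ changes $S$ by at least $c_0$.
\end{assumption}

Assumption \ref{a:dec} concerns a single observable at the true parameter. Given Assumption \ref{a:lan}, it follows from a spectral gap that is uniform in $n$, but it is much weaker.

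Under Assumption \ref{a:lan} we always take $I=\Id$. This is a linear change of parameter, which alters only $\Sigma$ and the scale of $h$. Then $\Delta$ converges under $p_u$ to $N(u,\Id)$, together with its moments. The ratios $p_u/p_0=\exp(u\cdot\Delta-\Lambda_n(u))$ and $p_0/p_u$ have bounded moments of every order. By convexity, $\Lambda_n$ converges locally uniformly, and $\Lambda_n(u)\ge R|u|/3$ for $|u|\ge R$ and large $n$. Dominated convergence then gives the Bernstein--von Mises theorem
\begin{equation}\label{bvm}
\|\lambda_n-N_\Delta\|=o_P(1),\qquad N_\Delta:=N(\Delta(x),\Id).
\end{equation}

\subsection{Key technical lemmas}

The first lemma shows that the inner chain pushes $S$ in the right direction, however badly it mixes. The exponential average in its proof is of the kind used in Jarzynski's equality \cite{Jarzynski}.

\begin{lemma}\label{l:test}
Under Assumption \ref{a:nd} there is $c_1>0$ such that, for all $n$, $k\ge1$ and $v\in U_n$,
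\[
\PP(vG\le c_1v^2)\le e^{-c_1v^2/2}.
\]
Here $x\sim p_0$, $X_k\sim P_v^k(x,\cdot)$ and $G=\Delta(X_k)-\Delta(x)$.
\end{lemma}

\begin{proof}
We work in $L^2(p_v)$. The function $f=(p_0/p_v)^{1/2}$ has norm one and $f(X_k)/f(x)=e^{-vG/2}$. Hence
\[
\E e^{-vG/2}=\langle f,P_v^kf\rangle\le\langle f,P_v^1f\rangle .
\]
Among the sites of Assumption \ref{a:nd}, choose a set $W$ of at least $cn$ sites at mutual distance at least three. Let $W'$ consist of those $i\in W$ whose clock rings in $[0,1]$ while the clocks of its neighbours do not. The events $\{i\in W'\}$ are independent, with probabilities bounded below.

Given the clocks, the evolution up to time one is a product of projections $E_j$. For $i\in W'$, the factor $E_i$ occurs and commutes with all others. So the product is a contraction composed with $E_{W'}=\prod_{i\in W'}E_i$. Since the spins in $W'$ are conditionally independent given the rest,
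\[
\langle f,P_v^1f\rangle^2\le\E\|E_{W'}f\|^2=\E\prod_{i\in W'}b_i(x)^2 .
\]
In the last expression $x\sim p_0$ is independent of $W'$, and $b_i(x)\le1$ is the Hellinger affinity of the conditional laws of $x_i$ under $p_0$ and $p_v$.

Suppose the neighbours of $i$ are in the configuration of Assumption \ref{a:nd}. Then some log-odds of the two laws differ by at least $c_0|v|/\sqrt n$. By finite energy their total variation distance is at least $c|v|/\sqrt n$, and so $b_i^2\le1-cv^2/n$. This configuration has probability bounded below given all other spins, and the neighbourhoods of the sites of $W$ are disjoint. Integrating over $W'$ and then over these neighbourhoods one at a time, we obtain
\[
\big(\E e^{-vG/2}\big)^2\le(1-cv^2/n)^{|W|}\le e^{-2c_1v^2}.
\]
Markov's inequality completes the proof.
\end{proof}

The second lemma describes a bounded number of sweeps. Let $M_u(x)$ and $V_u(x)$ be the mean and the covariance matrix of $\Delta(X_k)$ when $X_k\sim P_u^k(x,\cdot)$. Let $J(x)$ be the Jacobian matrix of $u\mapsto M_u(x)$ at $0$.

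\begin{lemma}\label{l:local}
Fix $k$ and $t\in\mathbf R^d$. As $n\to\infty$, uniformly in $x$ and in bounded $u$,
\[
M_u=M_0+Ju+o(1),\qquad V_u=V_0+o(1),\qquad
P_u^ke^{\mathrm it\cdot\Delta}=e^{\mathrm it\cdot M_u-t\cdot V_ut/2}+o(1).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $k$. Attach to each ring an independent uniform mark, which decides the update. Call a ring an \emph{ancestor} of a set $A$ of sites if it begins a sequence of rings that ends in $A$, has increasing times in $[0,k]$, and visits successively equal or adjacent sites. For $|A|\le2D+2$, the expected number of such sequences with $j$ rings is at most $C^j/j!$. Hence the probability that $A$ has an ancestor at distance $\ell$ or more decays faster than any exponential in $\ell$. Balls grow at most exponentially, so the number $\mathcal N$ of ancestors has bounded moments.

Given the ring times, the law of the outcomes of the ancestor updates is a product of $\mathcal N$ conditional probabilities. Each has bounded first and second logarithmic derivatives in $\theta$. So the conditional mean of a bounded function of $(X_k)_A$ has first and second derivatives of size $O(1+\mathcal N^2)$. It follows that the means of $s_A(X_k)$ and of $s_A(X_k)s_B(X_k)^\top$ have bounded first and second derivatives in $\theta$. Taylor's formula gives the first claim.

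Let $Y_A^\ell$ be the conditional mean of $s_A(X_k)$ given the clocks and marks within distance $\ell$ of $A$. Then $\|s_A(X_k)-Y_A^\ell\|\le\epsilon_\ell$, where $\epsilon_\ell$ decays faster than any exponential. Also, $Y_A^\ell$ and $Y_B^\ell$ depend on disjoint sets of clocks and marks when $A$ and $B$ are at distance more than $2\ell$. So the covariances of $s_A(X_k)$ and $s_B(X_k)$ are summable over $B$, with tails uniformly small in $A$, $n$, $x$ and $\theta$. Each covariance is Lipschitz in $\theta$, and the second claim follows.

For the same reason, $\|\sum_A(Y_A^{\ell+1}-Y_A^\ell)\|\le C^{\ell+1}\epsilon_\ell\sqrt n$. Thus $n^{-1/2}\sum_AY_A^\ell$ approximates $n^{-1/2}S(X_k)$ in $L^2$ as $\ell\to\infty$, uniformly in $n$, $x$ and $\theta$. For fixed $\ell$, $\sum_AY_A^\ell$ is a sum of $O(n)$ bounded variables whose dependency graph has bounded degree. All cumulants of such a sum are $O(n)$ \cite{Janson}. After division by $\sqrt n$, those of order three or more tend to zero uniformly. This gives the third claim.
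\end{proof}

\subsection{Approximation of the DMH procedure}

Let $d_n(v)$ be the bounded Lipschitz distance between $N(v,\Id)$ and the conditional law of $\Delta(X_{k_n})$ given $x$, where $X_{k_n}\sim P_v^{k_n}(x,\cdot)$. The next lemma turns the decay of one covariance into the decay of all dependence of this statistic on the data.

\begin{lemma}\label{l:forget}
Under Assumptions \ref{a:lan} and \ref{a:dec}, if $k_n\to\infty$ then $d_n(v)=o_P(1)$ for every $v$. Consequently $\int_{|v|\le R}d_n(v)\,dv=o_P(1)$ for every $R$.
\end{lemma}

\begin{proof}
For uniformly bounded variables, write $Y\approx Y'$ if $\lim_k\limsup_n\E_0|Y-Y'|=0$. By the moment bounds on $p_v/p_0$ and $p_0/p_v$, the relation is unchanged if $\E_0$ is replaced by $\E_v$. Put $\psi_t=e^{\mathrm it\cdot\Delta}$ and $\gamma_t=e^{-t\cdot V_0t/2}$. By Lemma \ref{l:local},
\begin{equation}\label{cf}
P_v^k\psi_t\approx e^{\mathrm it\cdot M_v}\gamma_t .
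\end{equation}

First take $v=0$. Since $\E_0|M_0|^2=\rho_n(2k)$, Assumption \ref{a:dec} gives $P_0^k\psi_t\approx\gamma_t$. Integrate against the invariant law $p_0$. This yields $\E_0\gamma_t\approx e^{-|t|^2/2}$ for every $t$. But $\gamma_t^2=\gamma_{\sqrt2t}$, so the variance of $\gamma_t$ vanishes in the limit and $\gamma_t\approx e^{-|t|^2/2}$.

For general $v$, integrate (\ref{cf}) against $p_v$. Since $\E_v\psi_t\to e^{\mathrm it\cdot v-|t|^2/2}$, we get $\E_ve^{\mathrm it\cdot M_v}\approx e^{\mathrm it\cdot v}$. Both $e^{\mathrm it\cdot M_v}$ and $e^{\mathrm it\cdot v}$ have modulus one, so $e^{\mathrm it\cdot M_v}\approx e^{\mathrm it\cdot v}$. Therefore
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\E_v\big|P_v^k\psi_t-e^{\mathrm it\cdot v-|t|^2/2}\big|=0 .
\]
The expectation is non-increasing in $k$, because the semigroup is a contraction of $L^1(p_v)$ that fixes constants. So it tends to zero along any $k_n\to\infty$, and the same holds under $p_0$. Integrating over $t$ against a Gaussian weight gives a distance that metrizes weak convergence. This proves the first claim, and Fubini's theorem gives the second.
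\end{proof}

Let $K$ be the kernel on $\mathbf R^d$ obtained from the DMH step by replacing the prior ratio by one and $G$ by a draw from $N(v-\Delta(x),\Id)$. It is the exact exchange algorithm \cite{Murray} for one observation $\Delta\sim N(u,\Id)$ and a flat prior. Hence it leaves $N_\Delta$ invariant.

\begin{lemma}\label{l:kernel}
Under the conditions of Lemma \ref{l:forget}, for every $R$,
\[
\sup_{|u|\le R}\|K_n(u,\cdot)-K(u,\cdot)\|=o_P(1).
\]
\end{lemma}

\begin{proof}
For every $r\ge0$, the function $g\mapsto1\wedge re^{-(v-u)\cdot g}$ is bounded by one and has Lipschitz constant at most $|v-u|$. On $\{|u|,|v|\le R'\}$ the prior ratio tends to one uniformly. There the mean acceptance probabilities of the two kernels differ by at most $C_{R'}d_n(v)+o(1)$. The proposal densities are bounded. For bounded $u$ and $\tilde u$, their mass outside $\{|v|\le R'\}$ is small when $R'$ is large. Now apply Lemma \ref{l:forget}.
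\end{proof}

\begin{remark}[The role of the autocovariance]
Differentiating the identity $\E_uM_u=\E_u\Delta$ at $u=0$ gives
\begin{equation}\label{EJ}
\E_0J=\E_0[\Delta\Delta^\top]-\E_0[M_0\Delta^\top].
\end{equation}
So the response of the inner chain to the parameter is, on average, the Fisher information minus the autocovariance. The latter plays the part that the missing information plays for data augmentation.
\end{remark}

\section{Local consistency}\label{s:main}

\subsection{Definitions}

\begin{definition}
The DMH procedure is \emph{asymptotically exact} if $\|\nu_n-\lambda_n\|=o_P(1)$.
\end{definition}

\begin{definition}
The DMH procedure with starting point $u_0$ is \emph{locally consistent} if
\[
\frac1{m_n}\sum_{j=0}^{m_n-1}\varphi_n(u_j)-\int\varphi_n\,d\lambda_n=o_P(1)
\]
for every $m_n\to\infty$ and all measurable $\varphi_n$ with $|\varphi_n|\le1$, which may depend on $x$.
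\end{definition}

The second definition is that of \cite{Kamatani}, taken at a fixed true parameter and with a larger class of test functions. Letting $m_n$ grow very fast shows that it implies the first.

\subsection{Concentration with one sweep}

\begin{theorem}\label{th:one}
Let $a=0$, let Assumption \ref{a:nd} hold, and let $k_n\ge1$ be arbitrary. There is $\kappa<1$ with the following property. For every $\epsilon>0$ there is $B<\infty$ such that, for each $n$, with probability at least $1-\epsilon$ over the data,
\[
\int e^{|v|}K_n^m(u,dv)\le\kappa^me^{|u|}+B\qquad\text{for all }u\in U_n,\ m\ge0 .
\]
On this event $\int e^{|u|}\nu_n(du)\le B$. From any starting point the chain is within $O_P(n^{-1/2})$ of $\theta_*$ after $C\sqrt n$ steps.
\end{theorem}

\begin{proof}
For $v\in U_n$ let $g(v)=\PP(vG\le c_1v^2\mid x)$, and put $g=0$ elsewhere. Set $\Gamma_R=\int_{|v|\ge R/2}g(v)\,dv$. By Lemma \ref{l:test}, $\E\Gamma_R\to0$ as $R\to\infty$, uniformly in $n$ and $k_n$.

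Let $u\ge R$; the case $u\le-R$ is symmetric. Write the proposal as $v=u+\xi$, and let $\alpha(\xi)$ be its mean acceptance probability. If $|\xi|\le R/2$, then $G\ge c_1R/2$ except with conditional probability $g(v)$. With $C_\pi=\max\pi/\min\pi$, this gives
\[
\alpha(\xi)\le C_\pi e^{-c_1R\xi/2}+g(v)\quad(0<\xi\le R/2),\qquad
\alpha(\xi)\ge\frac{1-g(v)}{C_\pi}\quad(-R/2\le\xi<0).
\]
In the second case $v\in U_n$, since it lies between $0$ and $u$. The density of $\xi$ multiplied by $e^{|\xi|}$ is bounded. Hence
\begin{align*}
e^{-u}\int e^{|v|}K_n(u,dv)-1\le{}&C_\pi\E\big[(e^\xi-1)e^{-c_1R\xi/2};\,\xi>0\big]+\E\big[e^{|\xi|};\,|\xi|>R/2\big]+C\Gamma_R\\
&-C_\pi^{-1}\E\big[1-e^{\xi};\,-R/2\le\xi<0\big],
\end{align*}
where the expectations are over $\xi$. As $R\to\infty$, the first two terms vanish and the last tends to a negative constant $-2c_2$. Choose $R$ so large that the right side is at most $-c_2$ with probability at least $1-\epsilon$.

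For $|u|<R$ we have $\int e^{|v|}K_n(u,dv)\le e^R\E e^{|\xi|}$. Iterating the two bounds proves the displayed inequality with $\kappa=1-c_2$. The other claims follow by letting $m\to\infty$ and from $|u|\le C\sqrt n$.
\end{proof}

\begin{remark}
The theorem covers antiferromagnetic Ising models beyond the uniqueness threshold. There no polynomial-time algorithm can sample approximately from $p_\theta$ on all graphs of degree $D$, unless $\mathrm{NP}=\mathrm{RP}$ \cite{Sly}.
\end{remark}

\subsection{Local consistency of the DMH procedure}

The following is our main result.

\begin{theorem}\label{th:suff}
Let Assumptions \ref{a:lan} and \ref{a:dec} hold, and let $k_n\to\infty$ and $m_n\to\infty$ be arbitrary.
\begin{enumerate}
\item[(i)] If $a>0$, then $\sup_{u\in U_n}\|K_n^{m_n}(u,\cdot)-\lambda_n\|=o_P(1)$. The procedure is asymptotically exact, and it is locally consistent from every starting point.
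\item[(ii)] If $a=0$, then for every $R$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\E\sup_{|u|\le R}\|K_n^m(u,\cdot)-\lambda_n\|=0 .
\]
\item[(iii)] If $a=0$, Assumption \ref{a:nd} holds and $u_0=O_P(1)$, then $\|K_n^{m_n}(u_0,\cdot)-\lambda_n\|=o_P(1)$. The procedure is asymptotically exact and locally consistent.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We prove a minorization that is uniform in $n$. Work on the event $|\Delta|,|\tilde u|\le R$, whose probability is close to one for large $R$. Constants may depend on $R$. There is $c_3>0$ such that
\[
N(v-\Delta,\Id)\{g:e\cdot g\ge2\}\ge2c_3
\]
for all $|v|\le1$ and all unit vectors $e$. Let $H=\{v:|v|\le1,\ d_n(v)\le c_3\}$. By Lemma \ref{l:forget}, $H$ fills at least half of the unit ball with probability tending to one. For $v\in H$, a Lipschitz approximation of the indicator gives $\PP(e\cdot G\ge1\mid x)\ge c_3$ for all $e$.

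Now let $u\in U_n$ be arbitrary, and suppose that $v\in H$ is proposed from $h(\cdot-\tilde u)$. Take $e=(u-v)/|u-v|$. With probability at least $c_3$, the acceptance ratio is at least
\[
C_\pi^{-1}\,\frac{h(u-\tilde u)}{h(v-\tilde u)}\,e^{|u-v|}\ge c,
\]
because $h$ has polynomial tails. So $K_n(u,dv)\ge c\,1_H(v)\,dv$ for every $u$. Hence $K_n$ contracts total variation by a factor $1-c_4$, with $c_4>0$ independent of $n$. It follows that
\[
\sup_u\|K_n^m(u,\cdot)-\nu_n\|\le(1-c_4)^m,\qquad
\|\nu_n-\lambda_n\|\le c_4^{-1}\|\lambda_nK_n-\lambda_n\| .
\]
The last term is $o_P(1)$ by (\ref{bvm}), Lemma \ref{l:kernel} and $N_\Delta K=N_\Delta$.

(ii) In the coordinate $w=u-\Delta$, the kernel $K$ depends neither on $n$ nor on the data. Its accepted moves have a positive density, so $\|K^m(w,\cdot)-N(0,\Id)\|\to0$ for almost every $w$ \cite{Tierney}. The convergence is in fact uniform on bounded sets. On such a set the holding probability is at most some $\bar r<1$, and the density of accepted moves is bounded by an integrable function $\bar q$. Decomposing at the first accepted move gives, for $j\le m$,
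\[
\|K^m(w,\cdot)-N(0,\Id)\|\le\bar r^{\,j}+\frac1{1-\bar r}\int\bar q(w')\,\|K^{m-j}(w',\cdot)-N(0,\Id)\|\,dw' .
\]
Let $m\to\infty$ and then $j\to\infty$.

For fixed $m$, a chain started in $\{|u|\le R\}$ stays for $m$ steps in a larger ball with probability close to one. Coupling step by step with Lemma \ref{l:kernel} gives $\sup_{|u|\le R}\|K_n^m(u,\cdot)-K^m(u,\cdot)\|=o_P(1)$. Together with (\ref{bvm}) and the tightness of $\Delta$, this proves (ii).

(iii) For $j\ge m$,
\begin{equation}\label{split}
\E\big[\|K_n^m(u_{j-m},\cdot)-\lambda_n\|\bigm|x,u_0\big]\le\PP(|u_{j-m}|>R\mid x,u_0)+\sup_{|u|\le R}\|K_n^m(u,\cdot)-\lambda_n\| .
\end{equation}
By Theorem \ref{th:one}, with high probability the first term is small for large $R$, uniformly in $j$ and $m$. By (ii), the second is then small for a fixed large $m$ and all large $n$. The left side bounds $\|K_n^j(u_0,\cdot)-\lambda_n\|$. Taking $j=m_n$ gives the first claim, and letting $j\to\infty$ gives asymptotic exactness.

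It remains to prove local consistency in cases (i) and (iii). In both, with high probability, the left side of (\ref{split}) is at most $\epsilon$ for some fixed $m$ and all $j\ge m$. Put $\bar\varphi=\varphi_n-\int\varphi_n\,d\lambda_n$. Conditioning at time $j-m$ gives
\[
\big|\E[\bar\varphi(u_i)\bar\varphi(u_j)\mid x,u_0]\big|\le4\epsilon\qquad(j\ge i+m).
\]
So the conditional mean square of $m_n^{-1}\sum_{j<m_n}\bar\varphi(u_j)$ is at most $4\epsilon+8m/m_n$.
\end{proof}

\begin{corollary}[Linear cost]\label{cor}
Let $a>0$ and let Assumptions \ref{a:lan} and \ref{a:dec} hold. For every $\epsilon>0$ there is an integer $j$ such that, with $k_n=j$,
\[
\limsup_{n\to\infty}\E\sup_{u\in U_n}\|K_n^j(u,\cdot)-\lambda_n\|\le\epsilon .
\]
Such a draw uses at most $j^2n$ single-site updates on average.
\end{corollary}

\begin{proof}
Otherwise there are $n_1<n_2<\cdots$ such that the expectation exceeds $\epsilon$ for the pair $(n_j,j)$. Put $k_n=m_n=j$ for $n_j\le n<n_{j+1}$. This contradicts Theorem \ref{th:suff}(i).
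\end{proof}

The conditions of Theorem \ref{th:suff} on the inner chain cannot be weakened.

\begin{theorem}\label{th:nec}
Let Assumption \ref{a:lan} hold, with any $d$ and any $a\in[0,1)$. If $k_n$ does not tend to infinity, the procedure is not asymptotically exact. If Assumption \ref{a:dec} fails, it is not asymptotically exact for some $k_n\to\infty$.
\end{theorem}

\begin{proof}
We prove the following claim. For every $\rho>0$ there is $\eta>0$, \emph{not depending on $k$}, such that if $k$ is fixed and $\rho_n(k)\ge\rho$ along a subsequence, then $\liminf\E\|\nu_n-\lambda_n\|\ge\eta$ along it.

The theorem follows from the claim. A single spin changes $\Delta$ by $O(n^{-1/2})$, so each coordinate of $\Delta$ has a bounded Dirichlet form. Jensen's inequality for the spectral measure then gives $\liminf_n\rho_n(k)\ge e^{-Ck}$. This proves the first statement. If Assumption \ref{a:dec} fails, then, since $\rho_n(k)$ decreases in $k$, one $\rho$ serves for all $k$. A diagonal choice as in Corollary \ref{cor} gives the second statement.

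In the proof of the claim, constants do not depend on $k$, and $n$ is large. We have $\E_0|M_0|^2+\E_0\operatorname{tr}V_0=\E_0|\Delta|^2\le C$. For a coordinate vector $e$, H\"older's inequality gives
\[
\E_0|M_e|^{3/2}\le\big(\E_e|\Delta|^2\big)^{3/4}\big(\E_e(p_0/p_e)^4\big)^{1/4}\le C .
\]
Since $Je=M_e-M_0+o(1)$ by Lemma \ref{l:local}, also $\E_0|J|^{3/2}\le C$. By (\ref{EJ}), $\E_0\operatorname{tr}(\Id-J)\ge\rho-o(1)$. Hence there are $C_1$, $\eta_1>0$ and $\delta\in(0,1)$ such that, with probability at least $\eta_1$,
\[
|\Delta|,\ |M_0|,\ |V_0|,\ |J|\le C_1,\qquad e\cdot Je\le1-\delta\ \text{ for some coordinate vector }e .
\]
On this event we show that $K_n$ moves mass from $N_\Delta$ into the half-space $F=\{u:e\cdot(u-\Delta)>t\}$, for a large fixed $t\ge1$. Let $\phi$ be the standard normal density. The mass that leaves $F$ in one step is at most $N_\Delta(F)\le\phi(t)$.

For the mass that enters, put $b=1\wedge\delta/(6C_1)$ and consider random walk moves
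\[
u=\Delta+(t-s)e+y\quad\longrightarrow\quad v=\Delta+(t+s')e+y',
\]
with $s\in[1,2]$, $s'\in(0,b]$, and $y,y'$ orthogonal to $e$ and of length at most $b$. The proposal density of these moves is bounded below, and
\[
(v-u)\cdot Je\le s(1-\delta)+3bC_1\le s-\delta/2 .
\]
By Lemma \ref{l:local}, $G$ has conditional mean $tJe+O(1)$ and bounded conditional covariance, with bounds independent of $t$ for large $n$. By Chebyshev's inequality, $(v-u)\cdot G\le t(s-\delta/2)+C$ with probability at least $1/2$. So the move is accepted with probability at least $ce^{-t(s-\delta/2)}$. The density of $N_\Delta$ at $u$ is at least $c\phi(t)e^{ts}$. The entering mass is therefore at least $c\phi(t)e^{\delta t/2}$.

Fix $t$ so that this exceeds $2\phi(t)$. By (\ref{bvm}), $\lambda_nK_n(F)-\lambda_n(F)\ge\phi(t)-o_P(1)$. As $\nu_nK_n=\nu_n$, the left side is at most $2\|\nu_n-\lambda_n\|$. The claim holds with $\eta=\eta_1\phi(t)/2$.
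\end{proof}

\subsection{Lattice models and the Potts model}

On a lattice, Assumption \ref{a:dec} follows from a static condition. It concerns only the terms of $S$ and only typical boundary conditions, so it allows several phases to coexist.

\begin{proposition}\label{p:lattice}
Let the sites form the torus $(\mathbf Z/L\mathbf Z)^b$, $n=L^b$, and let the edges have bounded length. Suppose that, for all $n$, $A$ and $r\ge1$,
\begin{equation}\label{M}
\big\|\E_0[s_A\mid x_i:\operatorname{dist}(i,A)>r]-\E_0s_A\big\|\le Ce^{-cr}.
\end{equation}
Then Assumption \ref{a:dec} holds.
\end{proposition}

\begin{proof}
We treat one coordinate of $S$ at a time. By (\ref{M}),
\begin{equation}\label{cov}
|\Cov(s_A,s_B)|\le Ce^{-c\operatorname{dist}(A,B)} .
\end{equation}
So the variance of a sum of $N$ distinct terms $s_A$ is at most $CN$. In particular $\|\Delta\|\le C$.

Fix a large $\ell$. Place $\lfloor L/\ell\rfloor^b$ cubes $Q$ of side $\ell-C$ on the torus so that no edge joins two of them. Let $\mathcal F$ be generated by the spins outside the cubes, and put $S_Q=\sum_{A\cap Q\ne\emptyset}s_A$. Given $\mathcal F$ the cubes are independent, so
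\[
\E\Var(S\mid\mathcal F)=\sum_Q\big\{\Var S_Q-\Var\E[S_Q\mid x_{Q^c}]\big\}.
\]
By (\ref{cov}), $|\Var S-\sum_Q\Var S_Q|\le Cn(1/\ell+\ell/L)$.

Split $S_Q$ into the terms within distance $\sqrt\ell$ of $Q^c$ and the others. The first part has variance at most $C\ell^{b-1/2}$, and conditioning does not increase it. By (\ref{M}), the conditional mean of the second part has standard deviation at most $C\ell^be^{-c\sqrt\ell}$. Therefore
\[
\|\E[\Delta\mid\mathcal F]\|^2=n^{-1}\big\{\Var S-\E\Var(S\mid\mathcal F)\big\}\le C(\ell^{-1/2}+\ell/L).
\]

By finite energy, the Gibbs sampler in one cube satisfies a Poincar\'e inequality with a constant $C_\ell$ that does not depend on the outside spins. This inequality tensorizes over the cubes, so $\|g-\E[g\mid\mathcal F]\|^2\le C_\ell\,\mathcal E(g)$ for every $g$. Take $g=P_0^k\Delta$. The spectral theorem gives $\mathcal E(g)\le\|\Delta\|^2/k$, and hence
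\[
\langle g,\Delta\rangle=\langle g-\E[g\mid\mathcal F],\Delta\rangle+\langle g,\E[\Delta\mid\mathcal F]\rangle
\le C(C_\ell/k)^{1/2}+C(\ell^{-1/2}+\ell/L)^{1/2}.
\]
Let $L\to\infty$, then $k\to\infty$, and finally $\ell\to\infty$.
\end{proof}

In the Potts model on $(\mathbf Z/L\mathbf Z)^2$ the spins take $q\ge2$ values. The statistic is $S=\sum_es_e$, where $s_e$ indicates that the two ends of the nearest-neighbour edge $e$ agree. The case $q=2$ is the Ising model.

\begin{theorem}\label{th:potts}
For the Potts model with $\theta_*>0$ and $\theta_*\ne\theta_c:=\log(1+\sqrt q)$, Assumptions \ref{a:lan}--\ref{a:nd} hold. Hence, for any $a\in[0,1)$ and $u_0=O_P(1)$, the following are equivalent: the DMH procedure is locally consistent; it is asymptotically exact; $k_n\to\infty$.
\end{theorem}

\begin{proof}
Assumption \ref{a:nd} is clear. We use the Edwards--Sokal coupling and the basic properties of the random-cluster model \cite{Grimmett}. Given $x$, declare each edge with $s_e=1$ open ($\omega_e=1$) independently with probability $\bar p=1-e^{-\theta}$, and all other edges closed. Then $\omega$ has the random-cluster law, which is positively associated. Given $\omega$, the open clusters receive independent uniform colours. Given the edges outside a box $B_r$ of radius $r$, the law inside lies stochastically between the free and wired measures $\mu_r^0$ and $\mu_r^1$.

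The critical point is $\theta_c$ \cite{Beffara}. For $\theta<\theta_c$, the $\mu_r^1$-probability that the centre is joined to the boundary by an open path is at most $e^{-cr}$ \cite{DRT}. By planar duality, for $\theta>\theta_c$ the same bound holds for dual paths under $\mu^0_r$. By monotonicity, $c$ can be taken uniform for $\theta$ near $\theta_*$. Two standard consequences follow, uniformly for such $\theta$ and for $r\le L/8$; compare \cite{Alexander}.
\begin{enumerate}
\item[(W)] An increasing event that depends on the edges of $B_{r/2}$ has probabilities under $\mu_r^0$ and $\mu_r^1$ that differ by at most $Ce^{-cr}$. For $\theta<\theta_c$, reveal the cluster of the boundary under $\mu_r^1$. It reaches $B_{r/2}$ with probability at most $Ce^{-cr}$. The unrevealed edges have a free measure on a subgraph, which is dominated by $\mu^0_r$. For $\theta>\theta_c$, use duality.
\item[(U)] With probability at least $1-Ce^{-cr}$, the restriction of $\omega$ to the annulus between $B_r$ and $B_{2r}$ has at most one cluster that crosses the annulus. For $\theta<\theta_c$, with this probability there is no crossing. For $\theta>\theta_c$, with this probability there is no dual crossing, so an open circuit meets every open crossing.
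\end{enumerate}

Centre the boxes at an end of $e$. The event in (U) depends only on edges outside $B_r$. On this event, an open path between two sites outside $B_{2r}$ can be rerouted to avoid the edges of $B_r$. So the partition of these sites into clusters is determined by the edges outside $B_r$. Given these edges, the spins outside $B_{2r}$ are then independent of $\omega_e$. By (W), the conditional mean of $\omega_e$ given these edges and spins is within $Ce^{-cr}$ of $\E\omega_e$ on the event in (U). Since $\E[\omega_e\mid x]=\bar ps_e$, we obtain
\[
\big\|\E[s_e\mid x_i:i\notin B_{2r}]-\E s_e\big\|\le Ce^{-cr}.
\]
The left side decreases in $r$, so the restriction $r\le L/8$ can be removed by changing $c$. Thus (\ref{M}) holds, uniformly for $\theta$ near $\theta_*$. Proposition \ref{p:lattice} gives Assumption \ref{a:dec}.

Finally, let $\theta_n\to\theta_*$. For $e\ne f$ we have $\E s_e=\E\omega_e/\bar p$ and $\E s_es_f=\E\omega_e\omega_f/\bar p^2$. The probabilities on the right lie between their values under $\mu_r^0$ and $\mu_r^1$, which are continuous in $\theta$. By (W), $\Cov_{\theta_n}(s_e,s_f)$ therefore converges, for fixed $e$ and $f$, to a limit that does not depend on the sequence $\theta_n$. By translation invariance and the uniform bound (\ref{cov}), $n^{-1}\Var_{\theta_n}S$ converges to a constant $I$. For $e\ne f$, $\Cov(s_e,s_f)=\Cov(\omega_e,\omega_f)/\bar p^2\ge0$, and $\Var s_e$ is bounded below by finite energy. So $I>0$. Now $\Lambda_n''(u)=n^{-1}\Var_uS\to I$ locally uniformly and $\Lambda_n(0)=\Lambda_n'(0)=0$. This is Assumption \ref{a:lan}. The equivalences follow from Theorems \ref{th:suff} and \ref{th:nec}.
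\end{proof}

\section{Concluding remarks}\label{s:conc}

\subsection{Future work}

Three questions are left open.
\begin{enumerate}
\item For $a=0$ and $d\ge2$ we have no analogue of Theorem \ref{th:one}. The argument of Lemma \ref{l:test} controls only the component of $G$ in the direction of $v$. This is why Theorem \ref{th:suff}(ii) is restricted to a bounded number of iterations.
\item At a critical point the Fisher information may grow faster than $n$, and Assumption \ref{a:lan} then fails. Theorem \ref{th:one} still applies, but we do not know how many sweeps are needed for exactness.
\item Dense exponential random graph models have unbounded degree and are not covered. Neither are misspecified models, for which the data are no longer a stationary starting point of the inner chain.
\end{enumerate}

\subsection{A technical comment}

Corollary \ref{cor} needs a root-$n$ consistent pilot estimator, which need not be efficient. For the Potts model, Besag's coding method \cite{Besag} supplies one in $O(n)$ operations. Fix at least $n/5$ pairwise non-adjacent sites. Keep those whose four neighbours share a colour, and record whether the site has that colour too. By finite energy, at least $cn$ sites are kept with probability tending to one. Given the spins outside the fixed set, the records are independent Bernoulli variables with success probability $e^{4\theta_*}/(e^{4\theta_*}+q-1)$. Inverting this function at the observed proportion gives $\tilde\theta$. The whole procedure, including its initialization, thus has expected cost $O(n)$ at every non-critical temperature.

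\end{document}
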